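\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\Z{\mathbb{Z}}
\def\calN{\mathcal{N}}
\def\calQ{\mathcal{Q}}
\def\NP{\mathsf{NP}}
\def\PSPACE{\mathsf{PSPACE}}

\title{Periodic aircraft routing beyond four days}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the periodic aircraft routing problem, the same flights are operated every day, and each airplane must spend a night at a maintenance base at least once every $\gamma$ days. It is customary to look only for {\em absolutely periodic} solutions, in which the overnight connections never change. Meunier, Parmentier, and Tellache proved that nothing is lost in this way when $\gamma\leq4$, and left the case $\gamma\geq5$ open.

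This case is settled here. For every $\gamma\geq5$, some feasible instances have no absolutely periodic solution. To get one, it may be necessary to lengthen the maintenance interval to $\lfloor(\gamma+2)^2/8\rfloor$ days, while $O(\gamma^4)$ days always suffice, whatever the size of the network. Moreover, the problem, which is polynomial for $\gamma\leq4$, is $\PSPACE$-complete for every fixed $\gamma\geq5$, and its solutions may need superpolynomial periods.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
When a timetable repeats, it is convenient to let the allocation of vehicles or crews repeat with it, and several results say that this costs nothing. Orlin~\cite{orlin82} shows that the minimum number of vehicles for a periodic timetable is attained by a periodic allocation. Gachet and Meunier~\cite{GM} show that if weekly tasks can be shared evenly among workers in the long run, then it is enough to rotate the workers through a single weekly pattern; see also van Lieshout and van Rossum~\cite{LR}. Gachet and Meunier view a week as a permutation moving pebbles, and they improve a single such permutation by {\em merge operations}, which exchange the futures of two workers who are idle together.

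Aircraft routing adds the constraint that every airplane must regularly visit a maintenance base. Following Gopalan and Talluri~\cite{GT} and Talluri~\cite{talluri}, the literature on the daily version of this problem has looked for solutions making the same connections every night. Meunier, Parmentier, and Tellache~\cite{MPT} point out that this restriction had never been justified. They prove that it is harmless when maintenance is due at least every four days, deduce that the problem is then polynomial, and ask what happens for longer intervals. They also leave open whether feasible instances always have periodic solutions of polynomial size.

We answer these questions, describing solutions in the pebble terminology of~\cite{GM}. From five days on, a single permutation is no longer enough. Merge operations still produce one if the maintenance interval is relaxed by an amount that does not depend on the network. Without relaxation, sequences of permutations can simulate any computation in polynomial space.

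The earlier hardness results we know for aircraft routing are $\NP$-hardness results for other versions: one in which all airplanes follow the same tour~\cite{talluri}, and one with a finite horizon~\cite{MPT}. Packing disjoint paths of length at most five is $\NP$-hard as well~\cite{IPS}. Our reduction starts from Orlin's periodic satisfiability problem~\cite{orlin81}, as do those of Ho and Ouaknine~\cite{HO} for the cyclic routing of drones and of Fotakis et al.~\cite{pinwheel} for pinwheel scheduling. In these two problems the deadlines are part of the input, whereas here there is one deadline, which can be fixed to five.

\subsection{Problem formulation and first results}
We use the model of~\cite{MPT}. A {\em network} $\calN$ consists of
\begin{itemize}
\item a connected Eulerian directed graph $D=(V,A)$ with $m$ arcs, possibly with loops and parallel arcs (see Section~\ref{sec:simple} about these).
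\item a non-empty set $B\subseteq V$ of {\em bases}.
\end{itemize}
The vertices are airports. An arc stands for one day of flights of one airplane, and it has to be flown every day. Given a positive integer $\gamma$, a {\em $\gamma$-solution} is a family of $m$ one-way infinite walks, one per airplane, such that
\begin{itemize}
\item for every $t\geq1$, each arc of $D$ is the $t$th arc of exactly one walk.
\item each walk visits $B$ infinitely often, with at most $\gamma$ arcs between consecutive visits.
\end{itemize}
The {\em periodic aircraft routing problem} asks whether a $\gamma$-solution exists. A solution is {\em periodic} if each of its walks is periodic. It is {\em absolutely periodic} if each arc is always followed by the same arc, whatever the walk and the day.

For $\gamma\leq4$, a network with a $\gamma$-solution has an absolutely periodic one~\cite[Theorem~1.1]{MPT}. Our first theorem shows that this holds for no other value of $\gamma$. The case $\gamma=5$ is drawn in Figure~\ref{fig:five}.

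\begin{theorem}\label{thm:lower}
For every $\gamma\geq5$, there is a network that has a $\gamma$-solution but no absolutely periodic $\gamma$-solution. It can be chosen so that it has no absolutely periodic $\gamma'$-solution for any $\gamma'<\lfloor(\gamma+2)^2/8\rfloor$.
\end{theorem}

Note that $\lfloor(\gamma+2)^2/8\rfloor=\gamma+\lfloor(\gamma-2)^2/8\rfloor$ exceeds $\gamma$ exactly when $\gamma\geq5$.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,thick,
 v/.style={circle,draw,minimum size=7mm,inner sep=0pt},
 p/.style={circle,draw,minimum size=3mm,inner sep=0pt}]
\node[v,fill=black!20] (b) at (0,0) {$b$};
\node[p] (p1) at (1,-1) {};
\node[p] (p2) at (2.4,-1) {};
\node[v] (u) at (3.4,0) {$u$};
\node[v] (v1) at (5.6,0.8) {$v_1$};
\node[v] (v2) at (5.6,-0.8) {$v_2$};
\node[v,fill=black!20] (bb) at (7.8,0) {$b$};
\path[->] (b) edge (u) (b) edge (p1) (p1) edge (p2) (p2) edge (u)
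 (u) edge (v1) (u) edge (v2) (v1) edge (bb) (v2) edge (bb)
 (v1) edge[loop above] (v1) (v2) edge[loop below] (v2);
\end{tikzpicture}
\caption{A network with one base $b$, drawn twice. In a $5$-solution, the airplanes reaching $u$ directly are sent alternately to $v_1$ and $v_2$ and fly the loop twice, while the others skip it. With fixed connections, the airplanes reaching $u$ by the long path must fly a loop, and they need six days.}
\label{fig:five}
\end{figure}

One may then wonder whether the loss can be made arbitrarily large for a given $\gamma$ by taking larger networks. This is not the case.

\begin{theorem}\label{thm:upper}
Every network with a $\gamma$-solution has an absolutely periodic $1600\gamma^4$-solution.
\end{theorem}

We have not tried to optimize the constant. The right exponent, which lies between $2$ and $4$, is left undetermined.

\subsection{Complexity and length of the periods}
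For $\gamma\leq4$, the periodic aircraft routing problem is polynomial~\cite{MPT,talluri}. The next theorem completes the classification.

\begin{theorem}\label{thm:pspace}
For every fixed $\gamma\geq5$, the periodic aircraft routing problem is $\PSPACE$-complete. Deciding whether there is an absolutely periodic $\gamma$-solution is $\NP$-complete, even among the networks that have a $\gamma$-solution.
\end{theorem}

Thus, unless $\NP=\PSPACE$, no kind of solution that can be described and checked in polynomial time can replace absolutely periodic solutions. For solutions described by listing one period of each walk, no complexity assumption is needed.

\begin{theorem}\label{thm:period}
Fix $\gamma\geq5$. For every $n\geq1$, there is a network with $O(n^5)$ arcs that has a $\gamma$-solution, and in which every periodic $\gamma$-solution contains a walk whose period is a multiple of $2^n$.
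\end{theorem}

\section{Main tools}
This section adapts to networks the pebble terminology and the merge operation of~\cite{GM}. The first one is used throughout the paper, and the second one in the proof of Theorem~\ref{thm:upper}.

\subsection{Encoding solutions as moves of pebbles}
A {\em color} is a permutation $\sigma$ of $A$ such that the tail of $\sigma(a)$ is the head of $a$ for every arc $a$. Choosing a color amounts to matching, at each vertex, the entering arcs with the leaving arcs.

Put one pebble on each arc. A sequence $(\sigma_t)_{t\in\Z}$ of colors moves the pebbles as follows: the pebble that is on $a$ on day $t$ spends {\em night} $t$ at the head of $a$, and is on $\sigma_t(a)$ on day $t+1$. Each pebble thus follows a two-way infinite walk of $D$. The sequence is {\em $\gamma$-valid} if any $\gamma$ consecutive arcs of such a walk include one whose head is a base. In other words, the visits to $B$ cut each walk into subwalks with at most $\gamma$ arcs, which we call {\em trips}. The matchings chosen at the bases have no influence on validity, and we will not specify them.

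A $\gamma$-solution whose walks all have period $T$ provides a $\gamma$-valid sequence with period $T$. Absolutely periodic $\gamma$-solutions correspond to constant $\gamma$-valid sequences. The next lemma is essentially~\cite[Proposition~2.1]{MPT}. We give the proof because it also yields membership in $\PSPACE$.

\begin{lemma}\label{lem:states}
A network has a $\gamma$-solution if and only if it has a periodic $\gamma$-valid sequence. This can be decided in polynomial space.
\end{lemma}

\begin{proof}
Let $G$ be the directed graph whose vertices are the maps $\alpha\colon A\to[\gamma]$, with an arc labeled with the color $\sigma$ from $\alpha$ to $\alpha'$ whenever, for all $a\in A$,
\[
\alpha'(\sigma(a))=\begin{cases}1&\text{if the head of $a$ is a base,}\\ \alpha(a)+1&\text{otherwise.}\end{cases}
\]
Consider a $\gamma$-solution. On each day after all airplanes have visited $B$, record the rank of every arc in the current trip of the airplane flying it. These maps form an infinite walk of $G$, and so $G$ has a directed cycle. The labels of a directed cycle of $G$, repeated in both directions, form a periodic $\gamma$-valid sequence, since no value exceeds $\gamma$. Finally, a $\gamma$-valid sequence restricted to the days $t\geq1$ is a $\gamma$-solution.

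Both properties are therefore equivalent to the existence of a directed cycle in $G$. Such a cycle can be guessed arc by arc in polynomial space, and Savitch's theorem makes this procedure deterministic.
\end{proof}

A {\em trail} is a walk with at least one arc and no repeated arc. It is a {\em $B$-trail} if both its endpoints are bases.

\begin{lemma}\label{lem:static}
A network has an absolutely periodic $\gamma$-solution if and only if $A$ can be partitioned into $B$-trails with at most $\gamma$ arcs each.
\end{lemma}

\begin{proof}
If the constant sequence with color $\sigma$ is $\gamma$-valid, cut the cycles of $\sigma$ at their visits to $B$. Conversely, in a partition into $B$-trails, as many trails start as end at each base, because $D$ is Eulerian. Linking them arbitrarily at the bases defines a suitable color.
\end{proof}

\subsection{Shortening trails with merge operations}
Let $Q$ be a $B$-trail, split as $Q=Q^-Q^+$ at a vertex $v\notin B$. Let $P$ be a trail through $v$ that shares no arc with $Q$. The {\em merge operation} at $v$ exchanges the continuations of the two trails. If $P=P^-P^+$ is a $B$-trail, it produces $P^-Q^+$ and $Q^-P^+$. If $P$ is a closed trail, read from $v$, it produces $Q^-PQ^+$.

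In~\cite{GM}, the purpose of these operations is to decrease the number of cycles of a permutation. They have a second effect here: one short $B$-trail is enough to cut a long trail at one place. The next lemma organizes all the cuts at once.

We need the rounding theorem of Lenstra, Shmoys, and Tardos~\cite{LST} in the following form. Consider jobs of size at most $d$, each allowed on a given set of machines. If they can be assigned fractionally with load at most $d$ on every machine, then they can be assigned integrally with load at most $2d$ on every machine.

\begin{lemma}\label{lem:merge}
Let $d$ and $L$ be positive integers. Suppose that $A$ is partitioned into a family $\calQ$ of $B$-trails and a family of further trails, called pieces, all with at most $L$ arcs. Suppose that every piece whose last vertex is not a base is attached to one member of $\calQ$ passing through this vertex, and that at most $d$ pieces are attached to each member of $\calQ$. Then $A$ can be partitioned into $B$-trails with at most $(7d+2)L$ arcs each.
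\end{lemma}

\begin{proof}
At a vertex outside $B$, as many pieces start as end, since $D$ is Eulerian and the members of $\calQ$ have their endpoints in $B$. Link the pieces arbitrarily at these vertices. They form {\em chains} of two kinds: open chains, which are $B$-trails, and cyclic chains. Every piece is attached, except the last one of each open chain. Call {\em small} a cyclic chain with fewer than $d$ pieces.

We deal first with the chains that are not small. In each of them, form disjoint groups of $d$ consecutive attached pieces, leaving fewer than $d$ attached pieces aside. Any $k$ groups contain $kd$ pieces, which are attached to at least $k$ members of $\calQ$. By Hall's theorem, we can select one piece in each group so that the selected pieces are attached to distinct members of $\calQ$. At the last vertex of each selected piece, perform a merge operation between its chain and the member of $\calQ$ to which it is attached.

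The outcome is as follows. The chains are cut after the selected pieces into stretches of at most $3d$ pieces. A stretch starting at a cut is preceded by the corresponding $Q^-$, and a stretch ending at a cut is followed by the corresponding $Q^+$. Together with the unused members of $\calQ$, we get $B$-trails partitioning the arcs outside the small chains. Each of them consists of at most $3d$ pieces and of parts of at most two members of $\calQ$.

We turn to the small chains. View each of them as a job whose size is its number of pieces, allowed on the members of $\calQ$ to which these pieces are attached. Sending one unit along each attachment is a fractional assignment with load at most $d$. There is thus an integral assignment in which each $Q\in\calQ$ receives at most $2d$ pieces. A small chain assigned to $Q$ shares a vertex outside $B$ with $Q$. Merge it at this vertex into the $B$-trail that now contains the corresponding part of $Q$. Each $B$-trail gains at most $4d$ pieces, which gives the bound.
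\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:lower}}{1.1}}
The construction puts several stages like that of Figure~\ref{fig:five} in series. Each stage is much wider than the previous one, so that the airplanes coming from earlier stages are few enough to be excused from its loops.

Let $c$ and $s$ be positive integers, and set $k\coloneqq c+1$. The network $\calN_{c,s}$ has a single base $b$ and {\em hubs} $u_1,\ldots,u_s$. We write $u_{s+1}\coloneqq b$. The network is formed by
\begin{itemize}
\item a path $P$ with $c+2$ arcs from $b$ to $u_1$, whose inner vertices are new.
\item for each $i\in[s]$, a set of $k^i-k^{i-1}$ parallel arcs from $b$ to $u_i$.
\item for each $i\in[s]$ and $j\in[k^i]$, a vertex $v_{i,j}$ with an arc from $u_i$, an arc to $u_{i+1}$, and $c$ loops numbered from $1$ to $c$.
\end{itemize}
The hub $u_i$ has in- and outdegree $k^i$. All vertices other than $b$ are balanced, hence so is $b$, and the graph is Eulerian. Figure~\ref{fig:five} shows $\calN_{1,1}$.

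\begin{lemma}\label{lem:dynamic}
The network $\calN_{c,s}$ has a $(c+2s+2)$-solution.
\end{lemma}

\begin{proof}
We define the color of night $t$. At $u_i$, call {\em fresh} the pebbles arriving by an arc from $b$. There are $k^{i-1}$ other pebbles. Send them to the vertices $v_{i,j}$ with $j\equiv t\pmod k$, and send the fresh pebbles to the remaining ones. Over any $k$ consecutive nights, each $v_{i,j}$ thus receives a fresh pebble exactly $c$ times.

When the pebble arriving at $v_{i,j}$ from $u_i$ is not fresh, it goes on to $u_{i+1}$, and each loop is followed by itself. When it is fresh, it takes loop $1$, the pebble on loop $h<c$ moves to loop $h+1$, and the pebble on loop $c$ goes to $u_{i+1}$.

Since $k$ consecutive nights include $c$ such shifts, a pebble traverses at most $k$ loops in a row. It traverses loops only in a stage where it is fresh, which happens at most once between two visits to $b$. A trip starting with an arc from $b$ to a hub has therefore at most $1+2s+k=c+2s+2$ arcs. A trip starting with $P$ contains no loop and has $c+2+2s$ arcs.
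\end{proof}

\begin{lemma}\label{lem:long}
Every partition of the arcs of $\calN_{c,s}$ into $B$-trails contains a trail with at least $(s+1)(c+2)$ arcs.
\end{lemma}

\begin{proof}
The trail containing the first arc of $P$ contains all of $P$. To return to $b$, it must then pass through some $v_{i,j}$ for every $i\in[s]$. Apart from its loops, such a vertex has a single entering arc, so that no other trail of the partition reaches it. Our trail thus contains its $c$ loops, and it has at least $c+2+s(c+2)$ arcs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s+1$ be an integer nearest to $(\gamma+2)/4$, and set $c\coloneqq\gamma-2s-2$. As $\gamma\geq5$, we have $s\geq1$ and $c\geq\gamma/2-2>0$. By Lemma~\ref{lem:dynamic}, the network $\calN_{c,s}$ has a $\gamma$-solution. The integer
\[
(s+1)(c+2)=\frac{(\gamma+2)^2}{8}-2\Bigl(s+1-\frac{\gamma+2}{4}\Bigr)^2
\]
is equal to $\lfloor(\gamma+2)^2/8\rfloor$, since the subtracted term lies in $[0,1/2]$. Lemmas~\ref{lem:static} and~\ref{lem:long} finish the proof.
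\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:upper}}{1.2}}
Throughout this section, we consider a network with a $\gamma$-solution. The plan is to start from an arbitrary Euler tour, to find short arc-disjoint $B$-trails meeting it at regular intervals, and to apply Lemma~\ref{lem:merge}. The solution is used only through the following lemma.

\begin{lemma}\label{lem:inout}
With each arc $a$, one can associate a walk $I(a)$ from a base to the tail of $a$ and a walk $O(a)$ from the head of $a$ to a base, both with fewer than $\gamma$ arcs, so that every arc lies on fewer than $\gamma$ walks $I(a)$ and on fewer than $\gamma$ walks $O(a)$.
\end{lemma}

\begin{proof}
Take a $\gamma$-valid sequence, given by Lemma~\ref{lem:states}, and consider the current trip of the pebble that is on $a$ on day $0$. Let $I(a)$ and $O(a)$ be its parts before and after day $0$. If an arc lies on $I(a)$, then this pebble is on it on one of the days $-\gamma+1,\ldots,-1$. An arc carries one pebble per day, and so this happens for at most $\gamma-1$ arcs $a$. The argument for $O(a)$ is symmetric.
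\end{proof}

A difficulty is that $I(a)$ and $O(a)$ may have common arcs. We get around it by joining $I(a)$ to $O(a')$ for an arc $a'$ located a little further on the tour.

Fix an Euler tour $a_1,\ldots,a_m$ starting and ending at a base, and set
\[
\ell\coloneqq2\gamma^2\qquad\text{and}\qquad K\coloneqq50\gamma^3\,.
\]
Split the tour into {\em blocks} of $K$ consecutive arcs, with fewer than $K$ arcs left over at the end. A block is {\em remote} if none of its vertices is a base. A {\em candidate} for a remote block is a pair $(a_i,a_j)$ of its arcs such that $i\leq j<i+\ell$ and such that $I(a_i)$ and $O(a_j)$ have no common arc. The {\em middle arcs} of the candidate are $a_i,\ldots,a_j$, and its {\em outer arcs} are those of $I(a_i)$ and $O(a_j)$. Two candidates for distinct blocks are {\em in conflict} if some arc is a middle or outer arc of each of them.

\begin{lemma}\label{lem:haxell}
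One can choose a candidate for each remote block so that no two chosen candidates are in conflict.
\end{lemma}

\begin{proof}
By a theorem of Haxell~\cite{haxell}, if the vertices of a graph with maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class. We apply it to the graph of conflicts with $\Delta\coloneqq24\gamma^5$.

Let $a_i$ be one of the first $K-\ell$ arcs of a remote block. By Lemma~\ref{lem:inout}, fewer than $\gamma^2$ walks $O(a_j)$ share an arc with $I(a_i)$. Hence, the block has at least $(K-\ell)(\ell-\gamma^2)\geq48\gamma^5$ candidates.

A given arc is an outer arc of at most $2\gamma\ell$ candidates, and a middle arc of at most $\ell^2$ candidates. A candidate has at most $2\gamma$ outer arcs and at most $\ell$ middle arcs, and candidates for distinct blocks have no middle arc in common. A candidate is therefore in conflict with at most
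\[
2\gamma(2\gamma\ell+\ell^2)+\ell\cdot2\gamma\ell=8\gamma^4+16\gamma^5\leq24\gamma^5
\]
others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first extract a $B$-trail from each candidate $(a_i,a_j)$ chosen by Lemma~\ref{lem:haxell}. Denote by $M$ the trail $a_i,\ldots,a_j$, which contains no base. The walk $I(a_i)$ contains a path $I'$ that starts at a base and meets $M$ exactly at its last vertex $x$. {\em Mark} one passage of $M$ through $x$, and let $M_x$ be the part of $M$ from the mark on (it may be reduced to $x$). The walk $O(a_j)$ starts at the last vertex of $M_x$. It thus contains a path $O'$ that ends at a base and meets $M_x$ exactly at its first vertex $y$. Let $M'$ be an initial part of $M_x$ ending at $y$, possibly without arcs.

The path $I'$ has no arc in $M$, the path $O'$ has no arc in $M_x$, and these two paths have no common arc by the definition of a candidate. Hence $I'M'O'$ is a $B$-trail, with at most $2\gamma+\ell\leq2K$ arcs. Let $\calQ$ be the family of these trails. They are pairwise arc-disjoint, since there is no conflict.

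We now define the pieces. Cut the Euler tour at every passage through a base and at every mark, and delete the arcs of the members of $\calQ$. The pieces are the trails that remain. Every block has a cut inside it or at one of its ends, and so each piece has at most $2K$ arcs.

Consider a piece whose last vertex is not a base. If it ends at a mark, attach it to the member of $\calQ$ for which this mark was made. Otherwise, the next arc of the tour belongs to a member $I'M'O'$ of $\calQ$, and we attach the piece to this member. This next arc is not in $M'$: the first arc of $M'$ comes right after a mark, and the other ones come after deleted arcs. It is thus one of the at most $2\gamma-2$ arcs of $I'$ and $O'$. Consequently, at most $2\gamma$ pieces are attached to each member of $\calQ$.

Lemma~\ref{lem:merge}, with $d=2\gamma$ and $L=2K$, gives a partition of $A$ into $B$-trails with at most $(14\gamma+2)\cdot100\gamma^3\leq1600\gamma^4$ arcs each. We conclude with Lemma~\ref{lem:static}.
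\end{proof}

\section{A network simulating a periodic formula}\label{sec:formula}
In this section, $\gamma\geq5$ is fixed. Let $\varphi(x,x')$ be a conjunction of non-empty clauses on the variables $x_1,\ldots,x_n,x'_1,\ldots,x'_n$. A {\em model} of $\varphi$ is a sequence $(x^t)_{t\in\Z}$ in $\{0,1\}^n$ such that $\varphi(x^t,x^{t+1})$ holds for every $t$.

\begin{proposition}\label{prop:formula}
One can build in polynomial time a network $\calN_\varphi$ such that, for every $T\geq1$, the network $\calN_\varphi$ has a $\gamma$-valid sequence with period $T$ if and only if $\varphi$ has a model with period $T$.
\end{proposition}

As in Karp's reduction from satisfiability to the clique problem~\cite{karp}, the network makes each clause select a literal and forbids contradictory selections. The difficulty is that a selection has to be passed on over many days, by pebbles that return to the base almost at once.

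Consider the occurrences $\omega$ of literals in $\varphi$. Set $\delta(\omega)\coloneqq1$ if the variable of $\omega$ is primed, and $\delta(\omega)\coloneqq0$ otherwise. An {\em opposite pair} consists of a positive and a negative occurrence whose variables have the same index, primed or not. Number the opposite pairs from $1$ to $r$, and set $J\coloneqq2r+1$.

The network has a single base $b$. An {\em entry of type $h$} at a vertex $v$ is a path with $h+\gamma-5$ arcs from $b$ to $v$. An {\em exit of type $h$} at $v$ is a path with $h$ arcs from $v$ to $b$. The inner vertices of these paths are new. The network $\calN_\varphi$ is formed by the following elements.
\begin{itemize}
\item For each clause $C$ with $|C|$ literals, there is a vertex $w_C$ with one exit of type $3$ and $|C|-1$ exits of type $1$.
\item For each opposite pair $p\in[r]$, there is a vertex $z_p$ with one exit of type $2$ and one exit of type $3$.
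\item For each occurrence $\omega$ in a clause $C$, there are {\em gates} $u_{\omega,1},\ldots,u_{\omega,J}$ and a {\em track}, which consists of an entry of type $2$ at $u_{\omega,1}$ followed by the path $u_{\omega,1},\ldots,u_{\omega,J},w_C$.
\item Each gate $u_{\omega,j}$ has in addition an entry of type $1$, an entry of type $3$, an exit of type $1$, and a leaving {\em side arc}. If $j=2p+\delta(\omega)$ for an opposite pair $p$ containing $\omega$, the side arc goes to $z_p$. Otherwise, it is the first arc of an exit of type $3$.
\end{itemize}
The in- and outdegrees are $|C|$ at $w_C$, two at $z_p$, and three at a gate. The graph is thus Eulerian. It becomes acyclic when $b$ is removed, and it has $O(J)$ arcs per occurrence.

The {\em age} of a pebble at a gate, at a vertex $w_C$, or at a vertex $z_p$ is the number of arcs it has traversed since leaving $b$, minus $\gamma-5$. An entry of type $h$ thus brings a pebble of age $h$. A sequence of colors is $\gamma$-valid if and only if
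\begin{equation}\label{eq:rule}
\text{every pebble taking an exit of type $h$ has age at most $5-h$.}
\end{equation}

\begin{lemma}\label{lem:gate}
Consider a $\gamma$-valid sequence. Suppose that the pebble leaving $u_{\omega,J}$ along the track on night $t+J$ has age $1$. Then, for every $j\in[J]$, the pebble leaving $u_{\omega,j}$ by the side arc on night $t+j$ has age $2$.
\end{lemma}

\begin{proof}
Suppose that the pebble leaving $u_{\omega,j}$ along the track on night $t+j$ has age $1$. It comes from the entry of type $1$, since a pebble arriving along the track has age at least $2$. The pebble taking the side arc needs at least three more arcs to reach $b$, and so its age is at most $2$. It does not come from the entry of type $3$. Hence it has arrived along the track, with age exactly $2$. If $j>1$, this pebble left $u_{\omega,j-1}$ along the track on night $t+j-1$ with age $1$. The lemma follows by downward induction on $j$.
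\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Suppose first that there is a $\gamma$-valid sequence with period $T$. Say that $\omega$ is {\em selected in round $t$} if the assumption of Lemma~\ref{lem:gate} holds. By~\eqref{eq:rule}, the pebble taking the exit of type $3$ at $w_C$ on night $t+J+1$ has age at most $2$. It had age $1$ at the last gate of a track, and so every clause contains an occurrence selected in round $t$.

Let $\omega$ and $\omega'$ form the opposite pair $p$. We claim that they cannot be selected in rounds $t$ and $t'$ with $t+\delta(\omega)=t'+\delta(\omega')$. Otherwise, by Lemma~\ref{lem:gate}, both pebbles at $z_p$ on night $t+2p+\delta(\omega)+1$ would have age $3$. One of them would take the exit of type $3$, in contradiction with~\eqref{eq:rule}.

Set $x_i^t\coloneqq1$ if some positive occurrence $\omega$ of $x_i$ or $x'_i$ is selected in round $t-\delta(\omega)$, and $x_i^t\coloneqq0$ otherwise. Every occurrence selected in round $t$ is true under $(x^t,x^{t+1})$: for a positive one this is the definition, and for a negative one this is the claim. Hence $(x^t)$ is a model, and it has period $T$.

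Suppose now that $(x^t)$ is a model with period $T$. At the gate $u_{\omega,j}$ on night $t+j$, route the pebbles according to the value of $\omega$ under $(x^t,x^{t+1})$:
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
pebble arriving by & if $\omega$ is true, leaves by & if $\omega$ is false, leaves by\\ \hline
the track & the side arc & the exit of type $1$\\
the entry of type $1$ & the track & the side arc\\
the entry of type $3$ & the exit of type $1$ & the track
\end{tabular}
\smallskip
\end{center}
For given $\omega$ and $t$, the same column is used at all gates. If $\omega$ is true, the pebbles arriving along the track have age $2$, and those leaving by a side arc have age $2$. If $\omega$ is false, the former have age at most $4$ and the latter have age $1$. Condition~\eqref{eq:rule} is thus satisfied at the gates.

The two pebbles meeting at $z_p$ on a given night correspond to a value $x_i^t$ and to its negation. They have ages $3$ and $2$, and we send them to the exits of types $2$ and $3$ respectively. The pebbles at $w_C$ on night $t+J+1$ have age at most $4$, and one of them has age $2$ because $C$ is satisfied by $(x^t,x^{t+1})$. Send the pebble of the first true literal of $C$ to the exit of type $3$, and the others to the exits of type $1$ in a fixed order. With a fixed matching at $b$, we get a $\gamma$-valid sequence with period $T$.
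\end{proof}

\section{Proofs of Theorems~\texorpdfstring{\ref{thm:pspace}}{1.3} and~\texorpdfstring{\ref{thm:period}}{1.4}}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Membership in $\PSPACE$ is given by Lemma~\ref{lem:states}. Orlin~\cite{orlin81} proved that the following problem is $\PSPACE$-complete (see also~\cite{HO}): given $\varphi$ as in Section~\ref{sec:formula}, decide whether there are $x^0,x^1,\ldots$ such that $\varphi(x^t,x^{t+1})$ holds for all $t\geq0$. Such a sequence takes some value twice, and so it exists if and only if $\varphi$ has a periodic model. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:states}, this is equivalent to the existence of a $\gamma$-solution for $\calN_\varphi$.

The second problem is in $\NP$ by Lemma~\ref{lem:static}. Let $\psi(x)$ be a formula in conjunctive normal form. Add a new variable $y$, and let $\varphi$ be the conjunction, over the clauses $C$ of $\psi$, of
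\[
(C\vee y\vee y')\wedge(C\vee\neg y\vee\neg y')\,.
\]
Letting $y$ alternate gives a model with period $2$, so that $\calN_\varphi$ has a $\gamma$-solution. The formula $\varphi$ has a constant model if and only if $\psi$ is satisfiable. By Proposition~\ref{prop:formula} with $T=1$, this happens if and only if $\calN_\varphi$ has an absolutely periodic $\gamma$-solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $\varphi$ be formed by the clauses
\[
x_j\vee x_i\vee\neg x'_i\qquad\text{and}\qquad x_j\vee\neg x_i\vee x'_i\qquad(1\leq j<i\leq n),
\]
together with the clauses
\[
\neg x_1\vee\cdots\vee\neg x_{i-1}\vee x_i\vee x'_i\qquad\text{and}\qquad\neg x_1\vee\cdots\vee\neg x_{i-1}\vee\neg x_i\vee\neg x'_i\qquad(1\leq i\leq n).
\]
They state that bit $i$ changes exactly when all lower bits are equal to $1$, i.e., that $x'=x+1$ modulo $2^n$. Thus $\varphi$ has periodic models, and all their periods are multiples of $2^n$. Each variable occurs $O(n)$ times, which makes $O(n^2)$ occurrences and $O(n^3)$ opposite pairs. The network $\calN_\varphi$ has therefore $O(n^5)$ arcs, and it has a $\gamma$-solution.

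Consider a periodic $\gamma$-solution, and let $T$ be the least common multiple of the periods of its walks. There is a $\gamma$-valid sequence with period $T$, and so $2^n$ divides $T$ by Proposition~\ref{prop:formula}. Being a prime power, $2^n$ divides the period of one of the walks.
\end{proof}

\section{Concluding remarks}

\subsection{Loops and parallel arcs}\label{sec:simple}
The network $\calN_\varphi$ has no loops, and its only parallel arcs are the exits of type $1$ at the vertices $w_C$. Subdividing each of these arcs with a new base does not affect Proposition~\ref{prop:formula}. Theorems~\ref{thm:pspace} and~\ref{thm:period} hold therefore for graphs without loops or parallel arcs. So does the first statement of Theorem~\ref{thm:lower}, as shown by $\varphi=(x_1\vee x'_1)\wedge(\neg x_1\vee\neg x'_1)$.

\subsection{Short horizons}
The proof of Lemma~\ref{lem:inout} only involves the days $-\gamma,\ldots,\gamma-1$. The conclusion of Theorem~\ref{thm:upper} thus holds as soon as the network can be operated during $2\gamma$ days so that, in any $\gamma$ consecutive days, each airplane ends a day at a base.

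\subsection{Open question}
Let $f(\gamma)$ be the smallest integer such that every network with a $\gamma$-solution has an absolutely periodic $f(\gamma)$-solution. Theorems~\ref{thm:lower} and~\ref{thm:upper}, together with~\cite{MPT}, give
\[
\left\lfloor\frac{(\gamma+2)^2}{8}\right\rfloor\leq f(\gamma)\leq1600\gamma^4\,,
\]
and the lower bound is attained for $\gamma\leq4$. Is it true that $f(\gamma)=O(\gamma^2)$?

\end{document}
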